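\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\fpdim}{fpd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Frobenius-Perron dimension and representation type]
{Frobenius-Perron dimension and representation type of finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
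We determine the finite dimensional algebras whose module category or derived category has Frobenius-Perron dimension zero, prove the optimal bound for all tame and all derived tame algebras, and give a spectral criterion for strict wildness. We also construct an algebra whose Frobenius-Perron dimension is transcendental.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Chen-Gao-Wicks-Zhang-Zhang-Zhu \cite{CG} attached a Frobenius-Perron dimension, written $\fpdim$, to abelian and triangulated categories. Their main application \cite[Theorem 0.3]{CG} is a trichotomy: for a path algebra, $\fpdim$ takes the value $0$, $1$ or $\infty$ according as the representation type is finite, tame or wild. The trichotomy breaks down once relations are allowed. Our aim is to find what takes the place of each of its three parts for an arbitrary finite dimensional algebra.

We fix an algebraically closed field $\Bbbk$. For a finite dimensional $\Bbbk$-algebra $A$, let $\fA$ be the category of finite dimensional left $A$-modules and let $\cA=D^b(\fA)$.

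\subsection{Finite and tame types}
The first theorem concerns derived categories, the setting of \cite[Theorem 0.3]{CG}.

\begin{theorem}\label{thm0.1}
Let $A$ be a finite dimensional algebra.
\begin{enumerate}
\item[(1)] $\fpdim\cA=0$ if and only if $A$ is derived equivalent to the path algebra of a disjoint union of $ADE$ quivers. In all other cases $\fpdim\cA\geq1$.
\item[(2)] If $A$ is derived tame, then $\fpdim\cA\leq2$. The bound is attained.
\end{enumerate}
\end{theorem}

The second is its counterpart for modules.

\begin{theorem}\label{thm0.2}
Let $A$ be a finite dimensional algebra.
\begin{enumerate}
\item[(1)] $\fpdim\fA=0$ if and only if $A$ is representation-directed. In all other cases, and in particular for every algebra of infinite representation type, $\fpdim\fA\geq1$.
\item[(2)] If $A$ is tame, then $\fpdim\fA\leq2$. The bound is attained.
\end{enumerate}
\end{theorem}

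The ``if'' parts of Theorems \ref{thm0.1}(1) and \ref{thm0.2}(1) are due to \cite[Theorem 7.8]{CG} and Chen-Chen \cite{CC} respectively; our contribution is the converses. Adachi-Kase \cite[Theorem 1.4]{AK} proved Theorem \ref{thm0.2}(2) for $\tau$-tilting finite algebras, that is, for algebras with only finitely many bricks. Miyamoto \cite{Mi} obtained the value $1$ for certain cycle-finite algebras, including the tubular ones. Theorem \ref{thm0.2}(2) needs no hypothesis besides tameness.

\subsection{Wild type}
Strictly wild algebras have infinite $\fpdim$ \cite[Proposition 7.6]{CG}. To go in the opposite direction we separate the loops of an $\Ext$-quiver from its other arrows, as was done in the $\tau$-tilting finite case in \cite{AK}. Let $\fpdim^{\circ}\fA$ be defined like $\fpdim\fA$, but with all loops deleted [Definition \ref{def1.1}].

\begin{theorem}\label{thm0.3}
Let $A$ be a finite dimensional algebra.
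\begin{enumerate}
\item[(1)] $A$ is strictly wild $\iff\fpdim^{\circ}\fA>3\iff\fpdim^{\circ}\fA=\infty$. The threshold $3$ is optimal.
\item[(2)] $\fpdim^1\fA\leq\fpdim\fA\leq\fpdim^1\fA+3$. In particular, $\fpdim\fA=\infty$ if and only if $\fpdim^1\fA=\infty$.
\item[(3)] If $\dim\Ext^2_A(X,X)$ is bounded as $X$ runs over the bricks, then $\fpdim\fA=\infty$ if and only if $A$ is strictly wild.
\end{enumerate}
\end{theorem}

By part (2), the fp-locally-finitely-wild behavior contemplated in \cite[Section 0.3]{CG} never occurs for $\fA$. We have not been able to remove the hypothesis in part (3). In view of part (2), what remains open is exactly the following.

\begin{question}\label{que0.4}
If $\dim\Ext^1_A(X,X)$ is unbounded on bricks, must $A$ be strictly wild?
\end{question}

\subsection{A transcendental value}
In \cite[Remark 5.13(4)]{CG} it is left open whether $\fpdim\fA$ can be transcendental. It can. Put
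$$F(s):={}_2F_1(\tfrac12,\tfrac12;1;s)=\sum_{r\geq0}\binom{2r}{r}^2\Big(\frac{s}{16}\Big)^r .$$

\begin{theorem}\label{thm0.5}
Suppose $\operatorname{char}\Bbbk=0$, and let $\theta>2$ be the unique solution of $F(16/\theta^4)=2\theta-1$. There is a $15$-dimensional algebra $A$ with the following properties.
\begin{enumerate}
\item[(1)] $\fpdim\fA=1+\theta=3.0006\ldots$, and this number is transcendental.
\item[(2)] $A$ has a two-parameter family of pairwise non-isomorphic bricks, but it is not strictly wild.
\end{enumerate}
\end{theorem}

So an algebra can be neither strictly wild nor brick-tame in the sense of Bodnarchuk-Drozd \cite{BD}, and finiteness of $\fpdim\fA$ does not force brick-tameness.

\subsection{Conventions}
\begin{enumerate}
\item[(1)] Algebras are assumed basic. Paths are composed like functions.
\item[(2)] In $\cA$ we write $\Hom^n(X,Y)=\Hom(X,Y[n])$ and $\Hom^*=\bigoplus_n\Hom^n$.
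\item[(3)] $\rho(M)$ is the spectral radius of a matrix $M$, and $\|M\|$ is its Euclidean operator norm.
\end{enumerate}

\bigskip

Section 1 collects definitions. The vanishing statements are proved in Section 2, and the bounds for tame algebras in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{thm0.3} and \ref{thm0.5}.

\section{Preliminaries}

\subsection{Frobenius-Perron dimension}
Apart from $\fpdim^\circ$, the notions below come from \cite[Section 2]{CG}.

\begin{definition}\label{def1.1}
A \emph{brick set} in $\fA$ or $\cA$ is a finite set $\phi=\{X_1,\dots,X_n\}$ of objects with $\dim\Hom(X_i,X_j)=\delta_{ij}$. A brick set in $\cA$ is \emph{atomic} if also $\Hom^m(X_i,X_i)=0$ for all $i$ and all $m<0$. Put
$$M(\phi):=\big(\dim\Hom^1(X_i,X_j)\big)_{i,j}.$$
The \emph{quiver of $\phi$} is the quiver with this adjacency matrix.
\begin{enumerate}
\item[(1)] $\fpdim\fA$ is the supremum of $\rho(M(\phi))$ over the brick sets in $\fA$, and $\fpdim\cA$ is the supremum over the atomic sets in $\cA$.
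\item[(2)] $\fpdim^1\fA$ is the supremum of $\dim\Ext^1_A(X,X)$ over the bricks $X$.
\item[(3)] $\fpdim^\circ\fA$ is the supremum of $\rho(M^\circ(\phi))$ over the brick sets in $\fA$, where $M^\circ(\phi)$ is $M(\phi)$ with its diagonal replaced by zeros.
\end{enumerate}
\end{definition}

We use the following standard facts about a nonnegative square matrix $M$. The number $\rho(M)$ is monotone in the entries, and it is the maximum of the spectral radii of the strongly connected components. If $M$ is integral, then $\rho(M)\geq1$ when its quiver has an oriented cycle, and $\rho(M)=0$ otherwise. If $Mh\leq\theta h$ for a strictly positive vector $h$, then $\rho(M)\leq\theta$. Finally $\rho(M)\leq\|M\|$, and $\|M\|^2$ is at most the largest row sum of $MM^{T}$.

\subsection{Representation types}
The algebra $A$ is \emph{representation-directed} if there is no closed chain of nonzero non-isomorphisms between indecomposable modules. Such an algebra has finite representation type \cite[2.4]{Ri2}.

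A \emph{one-parameter family} is a bounded complex $C$ of $A$-$R$-bimodules that are free of finite rank over a localization $R=\Bbbk[t]_f$. Its members are the complexes $C\otimes_RR/(t-\lambda)$. Following \cite{GK}, $A$ is \emph{derived tame} if, for each prescription of the numbers $\dim H^m$, finitely many such families contain almost all indecomposable objects of $\cA$ with these dimensions, up to isomorphism. Restricting to modules gives the definition of a \emph{tame} algebra. Here we count finite type as tame.

Lastly, $A$ is \emph{strictly wild} if there is a fully faithful exact functor from the finite dimensional $\Bbbk\langle x,y\rangle$-modules to $\fA$. The path algebra of a connected quiver that is neither Dynkin nor Euclidean is strictly wild \cite[Proposition 7]{Ar}.

\section{Vanishing}

\subsection{Module categories}
A \emph{circuit} is a sequence $X_0,X_1,\dots,X_t=X_0$ of indecomposable modules, with $t\geq1$, in which each step is of one of two kinds:
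\begin{enumerate}
\item[(h)] a nonzero map $X_{i-1}\to X_i$;
\item[(e)] a nonzero element of $\Ext^1_A(X_i,X_{i-1})$.
\end{enumerate}
We require that not all steps are isomorphisms. Isomorphism steps can be contracted, and we always do so. The \emph{weight} of the circuit is $\sum_{i=1}^t3^{\dim X_i}$.

\begin{lemma}\label{lem2.1}
If a circuit has a step of kind {\rm(h)}, then there is a circuit of smaller weight.
\end{lemma}

\begin{proof}
Let $f:Y\to X$ be that step. The duality $\Hom_\Bbbk(-,\Bbbk)$ turns circuits into circuits over $A^{op}$, so we may assume that $f$ is not surjective. Let $I$ be an indecomposable summand of the image of $f$. Then $I$ is a proper submodule of $X$, and $\Hom_A(Y,I)\neq0$. As $X$ is indecomposable, $\Ext^1_A(C,I)\neq0$ for every indecomposable summand $C$ of $X/I$.

Suppose $t\geq2$, and let $N$ be the term after $X$. If the step from $X$ to $N$ is a map, then either its restriction to $I$ is nonzero, or it induces a nonzero map $C\to N$ for some $C$ as above. The restriction is never an isomorphism, since $I$ is not a summand of $X$. If the step is an extension, then $\Ext^1_A(N,I)\neq0$ or $\Ext^1_A(N,C)\neq0$ for some $C$. In every case we obtain a circuit on replacing $X$ either by $I$ or by the two terms $I,C$. Both have smaller dimension than $X$, so the weight drops.

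If $t=1$, then $I$ is also a proper quotient of $X$. Apply the same replacement to the circuit $I\to X\to I$. After contraction, the only terms are $I$ and possibly $C$, so the weight is less than $3^{\dim X}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}(1)]
If $A$ is representation-directed, then $\fpdim\fA=0$ by \cite{CC}. Otherwise circuits exist, and we take one of least weight. By Lemma \ref{lem2.1}, all its steps are of kind (e). Its terms $X_1,\dots,X_t$ are pairwise non-isomorphic, or else it could be shortened.

Suppose there were a nonzero non-isomorphism $X_i\to X_j$, where $i=j$ is allowed. Close up the part of the circuit from $X_j$ to $X_i$ by this map. The result has no larger weight and has a step of kind (h), contradicting Lemma \ref{lem2.1}. Hence $\{X_1,\dots,X_t\}$ is a brick set. Its quiver has an oriented cycle, so $\fpdim\fA\geq1$.
\end{proof}

\subsection{Derived categories}
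An object $X$ is \emph{exceptional} if $\Hom^*(X,X)=\Bbbk$.

\begin{lemma}\label{lem2.2}
Suppose $\fpdim\cA=0$.
\begin{enumerate}
\item[(1)] Every atomic object is exceptional.
\item[(2)] If $X$ and $P$ are exceptional and $\Hom^*(P,X)=0$, then $\dim\Hom^*(X,P)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $E$ is atomic and $n\geq1$ is least with $\Hom^n(E,E)\neq0$. Then $\{E,E[1],\dots,E[n-1]\}$ is an atomic set. Its quiver has arrows $E[j]\to E[j-1]$, given by identity maps, and an arrow $E\to E[n-1]$. These form an oriented cycle, a contradiction.

(2) Assume $V:=\Hom^*(X,P)\neq0$. Shift $X$ so that the lowest degree of $V$ is $1$, and choose $0\neq f\in V^1$. Form the triangle $P\to E\to X\xrightarrow{f}P[1]$. The long exact sequences give $\Hom^*(X,E)=V/\Bbbk f$ and $\Hom^*(P,E)=\Bbbk$, the latter spanned by the restriction of $1_E$. Therefore
$$\Hom^*(E,E)\cong\Bbbk\oplus V/\Bbbk f,$$
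with the second summand in positive degrees. So $E$ is atomic, and $V=\Bbbk f$ by (1).
\end{proof}

The induction below changes a one-point extension by a derived equivalence of its base, an idea found in \cite{BL}.

\begin{proof}[Proof of Theorem \ref{thm0.1}(1)]
The ``if'' part is \cite[Theorem 7.8]{CG}, applied to each block. The last sentence holds because the matrices $M(\phi)$ are integral. Now let $\fpdim\cA=0$. We argue by induction on the number of simple modules, the case $A=\Bbbk$ being trivial.

The simple modules form an atomic set, so the quiver of $A$ is acyclic and the global dimension is finite. Write $A=P\oplus P'$ with $P$ indecomposable and $\Hom_A(P,P')=0$. Then $P$ is exceptional. Let $\cB$ be the thick subcategory generated by $P'$. It is the bounded derived category of an algebra with one simple module fewer, and $\fpdim\cB=0$. By induction, $\cB$ is a product of derived categories $\cB_c$ of connected $ADE$ quivers. The module $L:=\rad P$ has a finite resolution by sums of summands of $P'$, so $L\in\cB$. Moreover
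$$\Hom^*(P,X)=0\quad\text{and}\quad\Hom^*(X,P)\cong\Hom^*(X,L)\qquad\text{for all }X\in\cB.$$

Let $L_c$ be the component of $L$ in $\cB_c$. Suppose $L_c=N\oplus N'$ with $N$ indecomposable. In the Auslander-Reiten quiver of $\cB_c$, take the section whose unique sink is $N$. Its objects $T_u$ add up to a tilting object $T_c$ with hereditary endomorphism algebra, and $\Hom(T_u,N)\neq0$ for every $u$ \cite[I.5]{Ha}. Lemma \ref{lem2.2}(2), applied to $T_u$ and $P$, gives $\Hom^*(T_u,N')=0$ for every $u$. Hence $N'=0$, and $L_c$ is a summand of $T_c$. If $L_c=0$, let $T_c$ come from any section.

Put $T'=\bigoplus_cT_c$. Since $L$ is a summand of $T'$, the object $T'\oplus P$ is a tilting object of $\cA$. Its endomorphism algebra is a one-point extension of the hereditary algebra $\End(T')$ by the projective module $\Hom(T',L)$, so it is hereditary. By Rickard's theorem \cite{Ric}, $A$ is derived equivalent to a path algebra. That path algebra has finite type by \cite[Theorem 0.3]{CG}.
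\end{proof}

\section{Tame algebras}

We bound the operator norm rather than the spectral radius. The method is the classical comparison of linear with quadratic growth of the number of parameters; see \cite{dlP}.

\begin{theorem}\label{thm3.1}
Let $\phi=\{X_1,\dots,X_n\}$ be a brick set in $\cA$. Suppose that $A$ is derived tame, or that $A$ is tame and $\phi\subset\fA$. Then $\|M(\phi)\|\leq2$.
\end{theorem}

\begin{proof}
Suppose that $M:=M(\phi)$ has norm greater than $2$. Call $i$ \emph{degenerate} if $X_i\cong X_l[1]$ for some $l$. In that case the $(i,l)$-entry is $1$, and it is the only nonzero entry in its row and in its column. Such entries form a separate block of norm at most $1$. So there is a vector $v$ of even nonnegative integers, zero at all degenerate indices, such that $s:=M^Tv$ satisfies $|s|>2|v|$. Put $w=s/2$, and for $m\geq1$ let
$$Y=\bigoplus_iX_i^{\oplus mv_i},\quad Z=\bigoplus_jX_j^{\oplus mw_j},\quad H=\Hom^1(Y,Z),\quad G=\Aut Y\times\Aut Z.$$
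Then
\begin{equation}\label{E3.1.1}
\dim H-\dim G=m^2\big(v^TMw-|v|^2-|w|^2\big)=m^2\delta,\qquad\delta:=\tfrac14|s|^2-|v|^2>0.
\end{equation}

Each $\xi\in H$ gives a triangle $Z\to E_\xi\xrightarrow{\pi}Y\xrightarrow{\xi}Z[1]$, and hence exact sequences
$$\Hom(Z[1],X_j)\to\Hom(Y,X_j)\xrightarrow{\pi^*}\Hom(E_\xi,X_j)\to\Hom(Z,X_j)\to\Hom^1(Y,X_j).$$
The first map is zero. Indeed, a nonzero composite $X_j\to X_l[1]\to X_j$ is invertible, which makes $j$ degenerate, and then $v_j=0$. As $\xi$ varies, the last map runs over all linear maps from a space of dimension $mw_j$ to one of dimension $2mw_j$. So it is injective for all $j$ when $\xi$ lies in a dense open set $U\subset H$.

For $\xi\in U$ it follows that $\pi^*:\End(Y)\to\Hom(E_\xi,Y)$ is bijective. An isomorphism $E_\xi\cong E_{\xi'}$ with $\xi,\xi'\in U$ therefore induces an automorphism of $Y$, and extends to an isomorphism of triangles. Thus $\xi'\in G\xi$.

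The cohomology of $E_\xi$ lies in a fixed range of degrees and has total dimension at most $mN$, with $N$ independent of $m$. In particular $E_\xi$ has at most $mN$ indecomposable summands. When $\phi\subset\fA$, it is a module. By tameness, there is a variety $T$ of dimension at most $mN$, carrying an algebraic family $(C_t)_{t\in T}$ of bounded complexes, such that every $E_\xi$ is isomorphic to some $C_t$. One takes for $T$ a finite disjoint union of products of curves and points.

The set $\mathcal R=\{(\xi,t)\in U\times T\mid E_\xi\cong C_t\}$ is constructible. To see this, fix projective resolutions of the $X_i$. Then $E_\xi$ is represented by a right bounded complex of projectives with fixed terms, whose differential depends affinely on $\xi$. An isomorphism is represented by a quasi-isomorphism from this complex to $C_t$. Only finitely many degrees are involved, so Chevalley's theorem applies.

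Now $\mathcal R$ maps onto $U$, and each of its fibers over $T$ lies in one $G$-orbit. Hence $\dim H\leq mN+\dim G$. For large $m$ this contradicts \eqref{E3.1.1}.
\end{proof}

\begin{example}\label{ex3.2}
Let $A_0$ be given by an arrow $1\to2$ and loops $\varepsilon_1,\varepsilon_2$ at the two vertices, with $\varepsilon_1^2=\varepsilon_2^2=0$. This algebra is gentle, so it is tame \cite{BR} and derived tame \cite{BM}. The brick $X=(\Bbbk\xrightarrow{1}\Bbbk)$ has two independent self-extensions, one for each loop. Thus both $\fpdim\fA_0$ and $\fpdim\cA_0$ are at least $2$.
\end{example}

Theorems \ref{thm0.1}(2) and \ref{thm0.2}(2) follow from Theorem \ref{thm3.1} and Example \ref{ex3.2}.

\section{Strictly wild algebras}

\subsection{Bipartite subquivers}
Given disjoint sets $S,T$ of vertices of a quiver $D$, let $D(S,T)$ be the quiver formed by the arrows from $S$ to $T$. Call $D$ \emph{sparse} if every connected component of every $D(S,T)$ is Dynkin or Euclidean. The next lemma is a form of Ringel's simplification process \cite{Ri1}.

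\begin{lemma}\label{lem4.1}
If $A$ is not strictly wild, then the quiver $D$ of every brick set in $\fA$ is sparse.
\end{lemma}

\begin{proof}
For $i\in S$ and $j\in T$, choose cocycles representing a basis of $\Ext^1_A(X_i,X_j)$. A representation $(V_i,W_j)$ of $D(S,T)$ then determines an extension $E$ of $Y=\bigoplus X_i\otimes V_i$ by $Z=\bigoplus X_j\otimes W_j$, and this construction is an exact functor.

Let $E'$, with $Y'$ and $Z'$, come from a second representation. Since $\Hom_A(Z,Y')=0$, a map $E\to E'$ induces maps $Y\to Y'$ and $Z\to Z'$ compatible with the extension classes. Such a pair is precisely a morphism of representations. Since $\Hom_A(Y,Z')=0$, the pair determines the map. So the functor is fully faithful. A component of $D(S,T)$ that is neither Dynkin nor Euclidean would therefore make $A$ strictly wild.
\end{proof}

\begin{lemma}\label{lem4.2}
The adjacency matrix $B$ of a finite sparse quiver without loops satisfies $\|B\|\leq3$.
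\end{lemma}

\begin{proof}
By sparseness, no connected subgraph of a $D(S,T)$ properly contains a Euclidean graph. In particular all in-degrees and out-degrees are at most $4$. Moreover, a multiple arrow is a double arrow, its source emits no other arrow, and its target receives no other arrow.

Fix a vertex $v$, let $W$ be its set of successors, and let $r$ be the sum of row $v$ of $BB^T$. It suffices to prove $r\leq9$. If $v$ emits a double arrow, then $r=4$. Otherwise $r$ is the number of arrows ending in $W$, and none of these is multiple. If $|W|\leq2$, then $r\leq8$. In the remaining cases, call an arrow ending in $W$ \emph{outer} if it starts outside $W\cup\{v\}$.

Let $|W|=4$. An outer arrow would enlarge a $\widetilde D_4$, so there is none. If some $w\in W$ had two successors in $W$, then $D(\{v,w\},W\setminus\{w\})$ would properly contain a square. Hence $r\leq4+4$.

Let $|W|=3$. Two outer arrows with a common source would give a square with a pendant edge, which is excluded. Two outer arrows with a common target give a $\widetilde D_5$, and then there is no further outer arrow. So there are at most three outer arrows, and at most two with the same target. Call $w\in W$ \emph{full} if both other elements of $W$ are successors of $w$. No outer arrow then ends at those two elements, again because of the square. According as there are no full elements, one, or more than one, we get
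$$r\leq3+3+3,\qquad r\leq3+4+2,\qquad r\leq3+6+0.$$
The three summands count arrows from $v$, arrows within $W$, and outer arrows.
\end{proof}

\begin{example}\label{ex4.3}
Let $A$ be the radical square zero algebra on four vertices, with one arrow $i\to j$ for each $i\neq j$. The simple modules give $\fpdim^\circ\fA\geq3$, and they have no self-extensions.

For a non-simple brick $X$, the supports $S$ of the top and $T$ of the socle are disjoint. The radical of a self-extension of $X$ is semisimple, hence supported on $T$, and so it is the whole part supported on $T$. Therefore only arrows from $S$ to $T$ act on the extension. These form a Dynkin quiver or a square, so $\dim\Ext^1_A(X,X)\leq1$. Thus $\fpdim^1\fA\leq1$, and $A$ is not strictly wild by \cite[Proposition 7.6]{CG}.
\end{example}

\subsection{Self-extensions}

\begin{proposition}\label{pro4.4}
If $A$ is not strictly wild, then every brick $X$ satisfies $\dim\Ext^1_A(X,X)\leq1+\dim\Ext^2_A(X,X)$.
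\end{proposition}

\begin{proof}
Put $n=\dim X$ and $e_i=\dim\Ext^i_A(X,X)$, and suppose $e_1\geq e_2+2$. The scheme of $A$-module structures on $\Bbbk^n$ has a tangent space of dimension $n^2-1+e_1$ at $X$. The obstructions to lifting along small extensions lie in the Hochschild group $H^2(A,\End_\Bbbk X)=\Ext^2_A(X,X)$. By standard deformation theory, $X$ lies on an irreducible component $C$ of dimension at least $n^2-1+e_1-e_2>n^2-1$. So $C$ has no dense orbit, while its general point is a brick.

A general pair $(Y,Z)\in C\times C$ has $\Hom_A(Y,Z)=0$. Otherwise, by semicontinuity, the spaces $\Hom_A(Y,Z)$ would form a line bundle near $(X,X)$. A local generator would be invertible near $(X,X)$, and the orbit of $X$ would be dense.

The function $\sum_{i=0}^2(-1)^i\dim\Ext^i_A(Y,Z)$ differs by a constant from the dimension of the space of Hochschild $2$-cocycles. It is therefore upper semicontinuous. Its value at $(X,X)$ is at most $-1$, so $\Ext^1_A(Y,Z)\neq0$ for a general pair. Five general points of $C$ now form a brick set whose quiver contains a $D(S,T)$ with $|S|=2$, $|T|=3$ and all six possible arrows. This contradicts Lemma \ref{lem4.1}.
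\end{proof}

\subsection{Proof of Theorem \ref{thm0.3}}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Two simple $\Bbbk\langle x,y\rangle$-modules $Y,Z$ of dimension $r$ satisfy $\dim\Ext^1(Y,Z)=r^2+\dim\Hom(Y,Z)$, and there are infinitely many such modules for each $r$. A fully faithful exact functor preserves brick sets and is injective on $\Ext^1$. Hence $\fpdim^\circ\fA=\fpdim^1\fA=\fpdim\fA=\infty$ when $A$ is strictly wild.

If $A$ is not strictly wild, Lemmas \ref{lem4.1} and \ref{lem4.2} give $\fpdim^\circ\fA\leq3$. Together with Example \ref{ex4.3}, this proves (1). Part (2) follows, since the diagonal entries of $M(\phi)$ are at most $\fpdim^1\fA$. Part (3) follows from (2) and Proposition \ref{pro4.4}.
\end{proof}

\section{An example of transcendental Frobenius-Perron dimension}

In this section $\operatorname{char}\Bbbk=0$ and $i^2=-1$. Put
$$a(\lambda)=1+i\lambda,\qquad b(\lambda)=1-i\lambda,\qquad\lambda_0=\tfrac13 .$$
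The plan is to realize a directed square lattice, with extra loops, as the quiver of an infinite family of bricks, and then to show that no other brick set does better.

\subsection{The algebra}
Let $K$ be the path algebra of the Kronecker quiver, with arrows $p,q:1\to2$. Let $\Lambda$ be obtained by adding loops $\alpha_j,\beta_j$ at $j=1,2$. The relations say that every product of two loops is zero, and that
$$p\alpha_1=\alpha_2p,\quad p\beta_1=\beta_2p,\quad q\alpha_1=\alpha_2(p+iq),\quad q\beta_1=\beta_2(p-iq)+\alpha_2p.$$
The loops generate an ideal $J$ of dimension $8$ with $J^2=0$, and $\Lambda$ is the trivial extension $K\ltimes J$. For $K$-modules $Y$ and $Z$ we therefore have
\begin{equation}\tag{E5.1}\label{E5.1}
\Ext^1_\Lambda(Y,Z)\cong\Ext^1_K(Y,Z)\oplus\Hom_K(J\otimes_KY,Z).
\end{equation}
The relations also give an exact sequence $0\to Y^a\to J\otimes_KY\to Y^b\to0$. Here $Y^a$ and $Y^b$ arise from $Y$ on replacing $q$ by $p+iq$ and $p-iq$ respectively.

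The $K$-bricks are the indecomposable preprojective and preinjective modules, and the simple regular modules
$$B_\lambda\ \ (p=1,\ q=\lambda\in\Bbbk),\qquad B_\infty\ \ (p=0,\ q=1).$$
A non-regular indecomposable $Y$ is rigid and determined by its dimension vector, so $J\otimes_KY\cong Y^{\oplus2}$. Also $B_\lambda^a=B_{a(\lambda)}$ and $B_\lambda^b=B_{b(\lambda)}$, while $B_\infty$ is fixed by both twists. Hence, for $\lambda,\mu\in\Bbbk$,
\begin{equation}\tag{E5.2}\label{E5.2}
\dim\Ext^1_\Lambda(B_\lambda,B_\mu)\leq\delta_{\lambda,\mu}+\delta_{a(\lambda),\mu}+\delta_{b(\lambda),\mu},
\end{equation}
with equality if $\lambda\neq0$.

Let $\mathfrak a$ be the annihilator of $B_{\lambda_0}$ in $\Lambda$, and define
$$A:=\Lambda\ltimes(\Lambda/\mathfrak a).$$
The algebra $\Lambda/\mathfrak a$ has dimension $3$, so $\dim A=15$. Its indecomposable modules are $B_{\lambda_0}$ and the two simple modules.

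The element $(0,1)\in A$ is central and nilpotent, so $A$ and $\Lambda$ have the same bricks. (Central loops are used in the same way in \cite{Mi}.) For $\Lambda$-modules we have
$$\Ext^1_A(Y,Z)\cong\Ext^1_\Lambda(Y,Z)\oplus\Hom_\Lambda(Y/\mathfrak aY,Z).$$
So passing from $\Lambda$ to $A$ changes the quiver of a brick set only by adding one loop at $B_{\lambda_0}$ and at each simple module, when these occur.

\subsection{Bricks and extensions}
Call a $\Lambda$-module \emph{affine} if $p$ acts bijectively. Identify its two vertex spaces by $p$, and write $x$ for $q$. The loop $\alpha=(x-1)\beta+i\beta x$ can then be eliminated. An affine module becomes a vector space with operators $x,\beta$ satisfying
$$(x-1)^2\beta+\beta x^2=0,\qquad\beta\,\Bbbk[x]\,\beta=0.$$
Its \emph{support} is the set of eigenvalues of $x$. A $\Lambda$-module that is regular over $K$ is the direct sum of an affine module and a module filtered by copies of $B_\infty$, because $J\otimes_K-$ preserves both classes.

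A brick $E$ with $JE\neq0$ will be called \emph{composite}.

\begin{lemma}\label{lem5.1}
A composite brick $E$ is affine. The modules $T=E/JE$ and $I=JE$ have disjoint supports, and $I=\{e\in E\mid Je=0\}$.
\end{lemma}

\begin{proof}
Put $N=\{e\in E\mid Je=0\}$, so that $I\subseteq N$. A $K$-map $T\to N$ gives an endomorphism of $E$ killing $I$. Hence $\Hom_K(T,N)=0$.

The module $I$ is a quotient of $J\otimes_KT$. A non-regular indecomposable summand $T'$ of $T$ contributes nothing to it, since $J\otimes_KT'\cong T'^{\oplus2}$. So $T$ has a nonzero regular summand, and $I$ is a quotient of a regular module.

Over $K$, there are nonzero maps from every nonzero preprojective module to every nonzero regular one, and from every nonzero regular module to every nonzero preinjective one. It follows first that $N$ has no nonzero preinjective submodule. Then $I$ is regular, and $T$ has no preprojective summand. So $E$ has no preprojective $K$-summand. A preinjective $K$-summand $Q$ of $E$ has $\Hom_K(J\otimes_KQ,I)=0$, so it lies in $N$ and is zero.

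Thus $E$ and $T$ are regular. As $\Hom_K(T,I)=0$, the module $E$ is not filtered by copies of $B_\infty$, so it is affine. Now $\Hom_K(T,N)=0$ says that $T$ and $N$ have disjoint supports. Since $N/I\subseteq T$, we get $N=I$.
\end{proof}

Let $\Gamma$ be the category of triples $(T,I,\beta)$, where $T$ and $I$ are finite dimensional $\Bbbk[x]$-modules and $\beta:T\to I$ is a linear map with $(x-1)^2\beta+\beta x^2=0$. Every triple gives an affine module $T\oplus I$. The operator $y$ equal to $x^2$ on $T$ and to $-(x-1)^2$ on $I$ is a natural endomorphism of the objects of $\Gamma$. Let $\Gamma_c$ be the full subcategory on which $y=c$.
\begin{enumerate}
\item[(i)] If $c=u^2\neq0$, then $\Gamma_c$ is the category of representations of the square quiver with sources $\pm u$ and sinks $a(u),b(u)$.
\item[(ii)] $\Gamma_0$ is the module category of the algebra $A_0$ in Example \ref{ex3.2}.
\end{enumerate}
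By Lemma \ref{lem5.1}, each composite brick $E$ comes from an object of some $\Gamma_c$. We write $c=c(E)$.

\begin{lemma}\label{lem5.2}
Let $Y,Z$ be affine members of a brick set, not necessarily distinct, with at least one of them composite. If $Y=B_\lambda$, view it as $(B_\lambda,0,0)$, with $c(Y)=\lambda^2$. If $Z=B_\mu$, view it as $(0,B_\mu,0)$, with $c(Z)=-(\mu-1)^2$. Then $\Ext^1_\Lambda(Y,Z)=0$ unless $c(Y)=c(Z)$. If both equal $c$, then
$$\dim\Ext^1_\Lambda(Y,Z)\leq\dim\Ext^1_{\Gamma_c}(Y,Z)+\delta_{Y,Z}.$$
\end{lemma}

\begin{proof}
Write $Y=T_Y\oplus I_Y$ and $Z=T_Z\oplus I_Z$. The supports of $T_Y\oplus T_Z$ and $I_Y\oplus I_Z$ are disjoint. Indeed, a common eigenvalue $\nu$ would give a nonzero non-isomorphism, factoring through $B_\nu$, between members of the brick set. So an extension $W$ of $Y$ by $Z$ splits over $\Bbbk[x]$ as $T_W\oplus I_W$, according to supports.

The submodule $JW$ is killed by $J$, so $JW\cap Z\subseteq I_Z$ by Lemma \ref{lem5.1}. Its image in $Y$ is $I_Y$. Therefore $JW\subseteq I_W\subseteq JW+I_Z$, and $JI_W=0$. Thus $W$ comes from $\Gamma$, and $\Ext^1_\Lambda(Y,Z)$ embeds in $\Ext^1_\Gamma(Y,Z)$.

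Since $y$ is central, the latter vanishes unless $c(Y)=c(Z)$. If both equal $c$, the action of $y-c$ on extensions defines a linear map $\Ext^1_\Gamma(Y,Z)\to\Hom_\Gamma(Y,Z)$ with kernel $\Ext^1_{\Gamma_c}(Y,Z)$.
\end{proof}

\subsection{A lattice walk}
The maps $a$ and $b$ have order $4$. They generate a group of transformations $\lambda\mapsto i^k\lambda+\gamma$ with $\gamma\in\mathbb Z[i]$. The orbit $\Omega$ of $\lambda_0=1/3$ is free and does not contain $0$. Let $D$ be the quiver on $\Omega$ with arrows $\lambda\to a(\lambda)$ and $\lambda\to b(\lambda)$. It is strongly connected. For $t>2$, put
$$g_t(\lambda,\mu)=\sum_{n\geq0}\#\{\text{paths of length $n$ from $\lambda$ to $\mu$ in $D$}\}\;t^{-n-1}.$$

A word of length $n$ in $a,b$ acts by $\lambda\mapsto u_0+\dots+u_{n-1}+u_n\lambda$, where $u_0=1$ and $u_j=\pm iu_{j-1}$, with one choice of sign for each letter. It is the identity exactly when $u_n=1$ and the real terms and the imaginary terms among $u_0,\dots,u_{n-1}$ each sum to zero. For $n>0$ this requires $n=4r$, and then there are $\frac12\binom{2r}{r}^2$ such words. Therefore
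$$g_t(\lambda,\lambda)=\frac{1+F(16/t^4)}{2t}\qquad\text{for all }\lambda\in\Omega.$$
This function decreases strictly from $\infty$ to $0$ on $(2,\infty)$. It equals $1$ precisely at $t=\theta$.

\begin{lemma}\label{lem5.3}
There is a function $h:\Bbbk\to\mathbb R_{>0}$ such that, for every $\lambda\in\Bbbk$,
\begin{enumerate}
\item[(1)] $h(a(\lambda))+h(b(\lambda))+\delta_{\lambda,\lambda_0}h(\lambda)\leq\theta h(\lambda)$;
\item[(2)] $h(z)\leq\theta h(z')$ whenever $\{z,z'\}=\{a(\lambda),b(\lambda)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=1$ outside $\Omega$, where both claims are clear. On $\Omega$, let $h(\lambda)=g_\theta(\lambda,\lambda_0)$. Since $h(\lambda_0)=1$, splitting off the first arrow of a path gives (1) with equality.

The vertices $z$ and $z'$ have the same two predecessors $\pm\lambda$. So, for each $n\geq1$, there are as many paths of length $n$ from $z'$ to $z$ as from $z'$ to $z'$. Hence $g_\theta(z',z)=1-1/\theta$. Cutting paths at their first visit to $z$ gives
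$$h(z')\geq\frac{g_\theta(z',z)}{g_\theta(z,z)}\,h(z)=\Big(1-\frac1\theta\Big)h(z)\geq\frac{h(z)}{\theta}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm0.5}}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
(1) \emph{Lower bound.} Let $2<t<\theta$. Let $R_t$ be the sum of $t^{-\text{length}}$ over the first-return paths at $\lambda_0$ in $D$. Then $(1-R_t)^{-1}=t\,g_t(\lambda_0,\lambda_0)>t$, so $R_t+1/t>1$.

Add one loop to $D$ at $\lambda_0$. The first-return sum then exceeds $1$ already on some finite full subquiver, with vertex set $\Omega_0$. The sum of $t^{-\text{length}}$ over the closed paths at $\lambda_0$ in that subquiver diverges, so its spectral radius is at least $t$. By \eqref{E5.2}, the quiver over $A$ of the brick set $\{B_\lambda\mid\lambda\in\Omega_0\}$ is this subquiver with one more loop at every vertex. Letting $t\to\theta$ gives $\fpdim\fA\geq1+\theta$.

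\emph{Upper bound.} Let $\phi$ be a brick set whose quiver over $A$ is strongly connected.

Case 1: some member is not affine. By Lemma \ref{lem5.1}, it is $B_\infty$ or a non-regular $K$-module. A non-regular $K$-brick has a nonzero map to or from every brick that is regular over $K$. Two distinct non-regular $K$-bricks are Hom-orthogonal only if they are the two simple modules, and these do not lie on a common cycle. The brick $B_\infty$ has no extensions with affine modules in either direction. So $\phi$ has a single member. By \eqref{E5.1} it carries at most three loops over $A$, and $3<1+\theta$.

Case 2: all members are composite. By Lemma \ref{lem5.2}, they form a brick set in a single $\Gamma_c$, and $\rho(M(\phi))\leq1+\fpdim\Gamma_c$. Each $\Gamma_c$ is the module category of a tame algebra. So $\rho(M(\phi))\leq3$ by Theorem \ref{thm0.2}(2).

Case 3: all members are affine and at least one is not composite. Suppose $E\in\phi$ is composite, and put $c=c(E)$. By strong connectedness and Lemma \ref{lem5.2}, $\phi$ contains bricks $B_u$ and $B_z$ with $u^2=c=-(z-1)^2$. Orthogonality shows that $u$ is not in the support of $T_E$ and that $z$ is not in the support of $I_E$. This rules out $c=0$.

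Write $\{z,z'\}=\{a(u),b(u)\}$. Then $E$ is the indecomposable representation of the square supported on the single arrow $-u\to z'$. It follows that $B_{-u},B_{z'}\notin\phi$, and that $E$ is the only composite member with this value of $c$. By Lemma \ref{lem5.2}, the arrows at $E$ are at most one loop, one arrow $B_u\to E$ and one arrow $E\to B_z$.

Define a positive vector $\widetilde h$ on $\phi$ by $\widetilde h(B_\lambda)=h(\lambda)$, and $\widetilde h(E)=h(z)/\theta$ for each composite $E$ as above. We claim that $M(\phi)\widetilde h\leq(1+\theta)\widetilde h$.
\begin{enumerate}
\item[(a)] The row of $E$ gives at most $\widetilde h(E)+h(z)=(1+\theta)\widetilde h(E)$.
\item[(b)] In the row of $B_u$, the term $h(z')$ is absent, and the term $\widetilde h(E)$ may appear instead. By Lemma \ref{lem5.3}(2), $\widetilde h(E)\leq h(z')$. So \eqref{E5.2} and Lemma \ref{lem5.3}(1) bound the row by $(1+\theta)h(u)$.
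\item[(c)] All other rows are bounded directly by \eqref{E5.2} and Lemma \ref{lem5.3}(1).
\end{enumerate}
Hence $\rho(M(\phi))\leq1+\theta$ in every case, and $\fpdim\fA=1+\theta$.

\emph{Transcendence.} For algebraic $s\in(0,1)$, the number $\pi F(s)$ is, up to a nonzero rational factor, a period of the elliptic curve $\eta^2=\xi(\xi-1)(\xi-s)$. By Schneider's theorem \cite{Sch}, the quotient by $\pi$ of a nonzero period of an elliptic curve with algebraic invariants is transcendental. So $F(s)$ is transcendental. If $\theta$ were algebraic, then $s=16/\theta^4$ and $F(s)=2\theta-1$ would both be algebraic, which is impossible.

(2) Since $\fpdim\fA<\infty$, the algebra $A$ is not strictly wild. For all but finitely many $u\in\Bbbk$, the four numbers $u,-u,a(u),b(u)$ are distinct. For such $u$, the square quiver has a one-parameter family of bricks of dimension vector $(1,1,1,1)$. They remain pairwise non-isomorphic bricks over $A$, because module maps preserve the eigenspaces of $x$. Their support determines $u^2$. Letting $u$ vary gives a two-parameter family of $8$-dimensional bricks.
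\end{proof}

\end{document}
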